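\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\DeclareMathOperator{\artanh}{artanh}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{open}{Open problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{A short proof of the sharp ultimate velocity bounds for damped second order evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp bounds of Ghisi, Giraudo, Gobbino and Haraux for the velocity of solutions to $u''+cu'+Au=f$, where $A$ is a coercive self-adjoint operator and $f$ is bounded.

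The optimal constant is the maximal length of a free trajectory that leaves the origin with unit speed. The logarithmic estimate from above then follows from two energy identities and the Cauchy--Schwarz inequality, with no spectral decomposition and no previous ultimate bound. The estimates from below follow by inscribing a polygon in one trajectory.

The constants improve, and the estimate from above extends to damping operators that do not commute with $A$.

\vspace{2ex}
\noindent{\bf Mathematics Subject Classification 2020:} 35B40, 34C11, 35L90.
\end{abstract}

\section{Introduction}

This note concerns the equation
\begin{equation}
u''(t)+cu'(t)+Au(t)=f(t)
\label{eqn:vector}
\end{equation}
in a real Hilbert space $H$. Here $c>0$, and $A$ is a self-adjoint operator such that
\begin{equation}
\langle Av,v\rangle\geq b\|v\|^{2}\qquad\forall v\in D(A)
\label{hp:A}
\end{equation}
for some $b>0$. The quantity of interest is the smallest constant $K(A,c)$ such that
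\[
\limsup_{t\to+\infty}\|u'(t)\|\leq K(A,c)\limsup_{t\to+\infty}\|f(t)\|
\]
for all eventually bounded forcing terms and all corresponding solutions (the limsup of $\|f\|$ is the essential one). When $H=\re$ and $Av=bv$ we write $K(b,c)$.

\paragraph{\textmd{\textit{Previous results}}}

Loud~\cite{loud} obtained the constant $4/c$ for scalar equations, including nonlinear ones, by a phase plane argument. Energy methods in Hilbert spaces were developed by Fitouri and Haraux~\cite{FH} and by Aloui and Haraux~\cite{AH}, but the resulting constants do not vanish as $c\to+\infty$. The true behavior was found by Ghisi, Giraudo, Gobbino and Haraux.

\begin{thmbibl}[{see~\cite[Theorems~4.1 and~4.2]{GGGH}}]\label{thmbibl:main}
Under assumption \eqref{hp:A} the following estimates from above hold.
\begin{enumerate}
\item $K(A,c)\leq 4/c$ if $c^{2}\leq 4b$, and $K(A,c)\leq(4/c)\sqrt{\log_{2}(c^{2}/b)}$ if $c^{2}>4b$.
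\item $K(A,c)<2\sqrt{d}/c$ if $H$ has finite dimension $d$.
\end{enumerate}
If $H$ has an orthonormal basis of eigenvectors of $A$, with eigenvalues $\lambda_{1}\leq\lambda_{2}\leq\ldots$, then the following estimates from below hold.
\begin{enumerate}
\setcounter{enumi}{2}
\item $K(A,c)\geq K(\lambda_{1},c)>4/(\pi c)$, and $4/\pi$ cannot be improved.
\item For all $d\geq 1$ and $\delta>0$, some positive symmetric $d\times d$ matrix $A$ satisfies $K(A,c)\geq(1-\delta)\sqrt{d+3}/c$ for large $c$.
\item If $\lambda_{n}\to+\infty$, then $cK(A,c)\to+\infty$ as $c\to+\infty$.
\item There is an absolute constant $R_{0}>1$ such that, if an infinite subsequence of the eigenvalues has all its consecutive ratios in $[R_{0},R]$, then
\[
K(A,c)\geq\frac{1}{2c}\left(\frac{\log_{2}c}{\log_{2}R}\right)^{1/2}\qquad\text{for large }c.
\]
\end{enumerate}
\end{thmbibl}

The proof of~(1) in~\cite{GGGH} starts from the ultimate bounds of~\cite{AH} for $u$ and $u'$. It derives from them a further estimate for bounded operators, applies this to each dyadic spectral block of $A$ below $c^{2}/4$, and treats the remaining spectrum separately. The proof of (4)--(6) constructs a forcing term that jumps from one eigenvector to the next. Statements~(2) and~(3) come from the monotonicity of $K(b,c)$ in $b$, whose oscillatory case is reduced, by a Taylor approximation, to the sign of a quartic polynomial. We know of no other proof of Theorem~\ref{thmbibl:main}.

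\paragraph{\textmd{\textit{Our results}}}

We prove all of Theorem~\ref{thmbibl:main}, together with the two other theorems of~\cite{GGGH} on which it depends (the equivalence of several notions of bound, and the scalar case). Nothing is assumed beyond basic semigroup theory.

The first step removes the forcing term. If $w_{x}$ is the solution with $f=0$, $w_{x}(0)=0$ and $w_{x}'(0)=x$, then
\[
K(A,c)=\sup_{\|x\|=1}\int_{0}^{+\infty}\|w_{x}'(t)\|\,dt.
\]
The second step is the observation that $c^{2}\|w_{x}'\|^{2}$ is the second derivative of a modified energy. Integration by parts therefore controls its moments of order $0$, $1$ and $2$, and the Cauchy--Schwarz inequality gives
\begin{equation}
K(A,c)\leq\frac{1}{c}\left(1+\sqrt{\log(3+c^{2}/b)}\right)
\label{th:upper}
\end{equation}
for all $b$ and $c$ at once. Estimates from below are lengths of inscribed polygons, and they yield $1+\sqrt{d}$ in place of $\sqrt{d+3}$. In the scalar case, both regimes of the monotonicity in $b$ are read off from power series with positive coefficients.

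Several ingredients are borrowed. In control theory it is classical that the peak gain of a linear system is an $L^{1}$ norm of its impulse response (see for example~\cite{BD}); the scalar computation in~\cite{GGGH} is an instance. Modified energies are the standard tool of~\cite{FH,AH}, and estimating an $L^{1}$ norm by weighted $L^{2}$ norms is the device of Hardy's proof~\cite{hardy} of Carlson's inequality.

The closest results concern first order equations. Gupta, Balakrishnan and Ramdas~\cite{GBR} showed that the worst-case length of a quadratic gradient flow has order $\min\{\sqrt{d},\sqrt{\log\kappa}\}$, where $\kappa$ is the condition number. Guo and Li~\cite[Lemma~4.5]{GL} proved a $\sqrt{\log\kappa}$ bound for convolution with $Ae^{-tA}$ in finite dimension, using duality, weighted Cauchy--Schwarz and the spectral theorem. Our estimate from above follows the same pattern, with energy identities replacing the spectral theorem. Finally, the periodization in Theorem~\ref{thm:abstract} and the choice of well separated eigenvalues and times in Lemma~\ref{lemma:polygon} come from~\cite{GGGH}; that lemma is a dual form of~\cite[Lemma~4.6]{GGGH}.

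\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:length} identifies the optimal bound with a length. Section~\ref{sec:scalar} deals with the scalar equation, and section~\ref{sec:vector} contains the proof of Theorem~\ref{thmbibl:main}. A reader interested only in \eqref{th:upper} can skip section~\ref{sec:scalar}. Section~\ref{sec:open} applies the method to two questions raised in~\cite{GGGH}, and is not needed for the rest.

\section{Optimal bounds as lengths of trajectories}\label{sec:length}

\subsection{Functional setting and equivalence of optimal bounds}

Let $\X$ be a Banach space, $\Y$ a linear subspace, and $p$ a seminorm with $p(\cdot)\leq P\|\cdot\|_{\X}$. Let $S(t)$ be a strongly continuous semigroup on $\X$ with $\|S(t)\|\leq Me^{-\nu t}$ for some $\nu>0$. Mild solutions with forcing term $F$ are the functions satisfying
\begin{equation}
U(t)=S(t-T)U(T)+\int_{0}^{t-T}S(\tau)F(t-\tau)\,d\tau\qquad\text{whenever }t\geq T.
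\label{eqn:duhamel}
\end{equation}
If $F\in L^{\infty}(\re,\X)$, letting $T\to-\infty$ shows that the only solution bounded on $\re$ is
\begin{equation}
U(t)=\int_{0}^{+\infty}S(\tau)F(t-\tau)\,d\tau,
\label{eqn:global}
\end{equation}
and it inherits every period of $F$.

\begin{defn}[Optimal bounds]\label{defn:bounds}
All forcing terms take values in $\Y$.
\begin{itemize}
\item The \emph{ultimate bound} is the best constant in $\limsup p(U(t))\leq K\limsup\|F(t)\|_{\X}$, for solutions on $[0,+\infty)$ with $F$ locally integrable and eventually bounded.
\item The \emph{global bound} is the best constant in $\sup_{t}p(U(t))\leq K\|F\|_{L^{\infty}(\re,\X)}$, with $U$ given by \eqref{eqn:global}. The \emph{periodic bound} is obtained by restricting to periodic $F$.
\item The two \emph{time~0 bounds} are obtained from the last two by replacing $\sup_{t}p(U(t))$ with $p(U(0))$.
\end{itemize}
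\end{defn}

\begin{thm}[Equivalence of optimal bounds]\label{thm:abstract}
The five constants of Definition~\ref{defn:bounds} are equal to
\[
N:=\sup\left\{p\left(\int_{0}^{+\infty}S(\tau)\Phi(\tau)\,d\tau\right):\Phi\in L^{\infty}((0,+\infty),\Y),\ \|\Phi\|_{L^{\infty}}\leq 1\right\}.
\]
\end{thm}

\begin{proof}
By \eqref{eqn:global}, the last four constants are at most $N$. So is the first, because \eqref{eqn:duhamel} gives $\limsup p(U(t))\leq N\|F\|_{L^{\infty}((T,+\infty),\X)}$ for all large $T$.

Conversely, take $\Phi$ as in the definition of $N$. Let $F$ be the $T$-periodic function with $F(-\tau)=\Phi(\tau)$ for $0<\tau<T$. The solution \eqref{eqn:global} satisfies, for every integer $k$,
\[
p(U(kT))=p(U(0))\geq p\left(\int_{0}^{+\infty}S(\tau)\Phi(\tau)\,d\tau\right)-\frac{2PM}{\nu}e^{-\nu T}.
\]
The pair $(F,U)$ is admissible in all five definitions, so each constant is at least $p(U(0))$. It remains to let $T\to+\infty$.
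\end{proof}

\subsection{Application to second order equations}

Equation \eqref{eqn:vector} with $f=0$ generates a semigroup $S(t)$ on $\X:=D(A^{1/2})\times H$, acting on pairs $(w,w')$. We call its trajectories \emph{free solutions}, and we set
\[
E:=\frac12\|w'\|^{2}+\frac12\|A^{1/2}w\|^{2},
\qquad
G:=E+\frac c2\langle w,w'\rangle+\frac{c^{2}}{4}\|w\|^{2},
\qquad
\kappa:=2+\frac{c^{2}}{b}.
\]
As usual, we differentiate along solutions with data in the domain of the generator. The resulting identities, in integrated form, extend to all free solutions by density.

\begin{lemma}[Energy identities]\label{lemma:energy}
Every free solution satisfies
\begin{equation}
E'=-c\|w'\|^{2},\qquad G'=-cE,\qquad \tfrac12E\leq G\leq\kappa E.
\label{eqn:energy}
\end{equation}
In particular $G'\leq-(c/\kappa)G$, so that $S(t)$ decays exponentially.
\end{lemma}

\begin{proof}
The first identity is the equation multiplied by $w'$. Hence
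\[
G'=-\frac c2\|w'\|^{2}+\frac c2\langle w,w''+cw'\rangle=-\frac c2\|w'\|^{2}-\frac c2\|A^{1/2}w\|^{2}=-cE.
\]
The inequalities follow from \eqref{hp:A} and $\frac c2|\langle w,w'\rangle|\leq\frac14\|w'\|^{2}+\frac{c^{2}}{4}\|w\|^{2}$.
\end{proof}

Thus Theorem~\ref{thm:abstract} applies with $\Y:=\{0\}\times H$ and $p(u,v):=\|v\|$, and $K(A,c)=N$. Recall that $w_{x}$ is the free solution with initial data $(0,x)$.

\begin{thm}[Length formula]\label{thm:length}
The optimal velocity bound is
\begin{equation}
K(A,c)=\sup_{\|x\|=1}\int_{0}^{+\infty}\|w_{x}'(t)\|\,dt.
\label{th:length}
\end{equation}
\end{thm}

\begin{proof}
If $w$ and $z$ are free solutions, then
\[
Q(s):=\langle w'(s),z'(t-s)\rangle-\langle A^{1/2}w(s),A^{1/2}z(t-s)\rangle
\]
is constant on $[0,t]$, since $Q'=\langle w''+Aw,z'\rangle-\langle w',z''+Az\rangle=0$. For $w=w_{x}$ and $z=w_{y}$, the equality $Q(0)=Q(t)$ says that the operator $V(t)x:=w_{x}'(t)$ is symmetric. Therefore, with $\varphi$ ranging over the unit ball of $L^{\infty}((0,+\infty),H)$,
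\[
N=\sup_{\varphi}\sup_{\|x\|=1}\int_{0}^{+\infty}\langle V(t)\varphi(t),x\rangle\,dt
=\sup_{\|x\|=1}\sup_{\varphi}\int_{0}^{+\infty}\langle\varphi(t),w_{x}'(t)\rangle\,dt.
\]
The inner supremum is attained by $\varphi=w_{x}'/\|w_{x}'\|$, extended by $0$ where $w_{x}'=0$.
\end{proof}

\section{Optimal velocity bounds in the scalar case}\label{sec:scalar}

The following is~\cite[Theorem~3.1]{GGGH}. Monotonicity is meant in the strict sense.

\begin{thm}[Scalar case]\label{thm:scalar}
Let $\Delta:=|1-4b/c^{2}|^{1/2}$. Then $K(b,c)=4/(ec)$ if $4b=c^{2}$, and otherwise
\begin{equation}
K(b,c)=\begin{cases}
\dfrac{2}{\sqrt b}\exp\left(-\dfrac{\artanh\Delta}{\Delta}\right) & \text{if }4b<c^{2},\\[2.5ex]
\dfrac{2}{\sqrt b}\displaystyle\sum_{k=0}^{\infty}\exp\left(-\dfrac{\arctan\Delta+k\pi}{\Delta}\right) & \text{if }4b>c^{2}.
\end{cases}
\label{th:kbc}
\end{equation}
This function is decreasing in $b$ and in $c$. Moreover $4/\pi<cK(b,c)<2$, and these two bounds are the limits as $b\to+\infty$ and as $b\to0^{+}$, respectively.
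\end{thm}

\subsection{Proof of Theorem~\ref{thm:scalar} -- The formula}

By \eqref{th:length}, $K(b,c)$ is the total variation on $[0,+\infty)$ of the solution $g$ to
\[
g''+cg'+bg=0,\qquad g(0)=0,\qquad g'(0)=1.
\]
This function tends to $0$ and its critical values alternate in sign, so its variation is twice the sum of their moduli. Set $\omega:=c\Delta/2$.
\begin{itemize}
\item If $4b<c^{2}$, then $g=e^{-ct/2}\sinh(\omega t)/\omega$. The only critical point is given by $\omega t=\artanh\Delta$, and there $\sinh(\omega t)/\omega=1/\sqrt b$.
\item If $4b=c^{2}$, then $g=te^{-ct/2}$, and the only critical value is $2/(ec)$.
\item If $4b>c^{2}$, then $g=e^{-ct/2}\sin(\omega t)/\omega$. The critical points are given by $\omega t=\arctan\Delta+k\pi$, and there $|\sin(\omega t)|/\omega=1/\sqrt b$.
\end{itemize}
Since $ct/2=\omega t/\Delta$ in the first and last case, this proves the formula.

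\subsection{Proof of Theorem~\ref{thm:scalar} -- Monotonicity}

Both lines of \eqref{th:kbc} match the critical value as $\Delta\to0$, so the two regimes can be treated separately.

\paragraph{\textmd{\textit{Dependence on $c$}}}

If $4b<c^{2}$, then $\Delta$ increases with $c$, and so does $(\artanh\Delta)/\Delta$. If $4b>c^{2}$, then $\Delta$ decreases with $c$, so that $(\arctan\Delta)/\Delta$ and $1/\Delta$ increase. In both cases every exponential in \eqref{th:kbc} decreases.

\paragraph{\textmd{\textit{Dependence on $b$, non-oscillatory regime}}}

Since $2\sqrt b=c\sqrt{1-\Delta^{2}}$, we have
\[
\log\frac{cK}{4}=-\frac12\log(1-\Delta^{2})-\frac{\artanh\Delta}{\Delta}
=-1+\sum_{k=1}^{\infty}\left(\frac1{2k}-\frac1{2k+1}\right)\Delta^{2k}.
\]
As $b$ decreases to $0$, $\Delta$ increases to $1$ and the right-hand side increases to $-\log2$.

\paragraph{\textmd{\textit{Dependence on $b$, oscillatory regime}}}

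Set $y:=1/\Delta$, which decreases to $0$ as $b$ increases to $+\infty$. Summing the geometric series and using $\arctan\Delta=\pi/2-\arctan y$, we find
\[
cK=\frac4\pi\cdot\frac{e^{y\arctan y}}{\sigma(y)\sqrt{1+y^{2}}},
\qquad\text{where}\qquad
\sigma(y):=\frac{\sinh(\pi y/2)}{\pi y/2}.
\]
This tends to $4/\pi$ as $y\to0^{+}$. Its logarithmic derivative in $y$ is
\[
\psi(y):=\arctan y+\frac1y-\frac\pi2\coth\frac{\pi y}{2},
\]
which tends to $0$ at both ends of $(0,+\infty)$. Now
\[
\psi'(y)=\frac{1}{y^{2}\sigma(y)^{2}}-\frac{1}{y^{2}(1+y^{2})}
=\frac{1}{(1+y^{2})\sigma(y)^{2}}\left(1-\frac{\sigma(y)^{2}-1}{y^{2}}\right).
\]
The last factor is decreasing, because $\sigma^{2}$ is a power series in $y^{2}$ with positive coefficients and constant term $1$. Hence $\psi$ first increases and then decreases, so $\psi>0$. Thus $cK$ is increasing in $y$, and decreasing in $b$. \qed

\section{Optimal velocity bounds in the vector case}\label{sec:vector}

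The next two results together imply Theorem~\ref{thmbibl:main}.

\begin{thm}[Estimates from above]\label{thm:upper}
Let $A$ be self-adjoint and satisfy \eqref{hp:A}.
\begin{enumerate}
\item \emph{(General case).} Estimate \eqref{th:upper} holds for every $c>0$.
\item \emph{(Finite dimension).} If $\dim H=d$, then $K(A,c)<2\sqrt d/c$ for every $c>0$.
\end{enumerate}
\end{thm}

\begin{thm}[Estimates from below]\label{thm:lower}
Let $A$ be self-adjoint and satisfy \eqref{hp:A}.
\begin{enumerate}
\item \emph{(One eigenvalue).} If $\lambda$ is an eigenvalue of $A$, then $K(A,c)\geq K(\lambda,c)>4/(\pi c)$, and $4/\pi$ cannot be improved.
\item \emph{(Finite dimension).} For all $d\geq1$ and $\delta\in(0,1)$, some positive symmetric $d\times d$ matrix $A$ satisfies $K(A,c)\geq(1-\delta)(1+\sqrt d)/c$ for large $c$.
\item \emph{(Unbounded eigenvalues).} If the set of eigenvalues of $A$ is unbounded, then $cK(A,c)\to+\infty$ as $c\to+\infty$.
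\item \emph{(At most exponential growth).} If $A$ has a sequence of eigenvalues such that $100\leq\lambda_{n+1}/\lambda_{n}\leq R$ for every $n\geq1$, then
\[
K(A,c)\geq\frac1{2c}\left(\frac{\log c}{\log R}\right)^{1/2}\qquad\forall c\geq\max\{1,100\lambda_{1}\}.
\]
\end{enumerate}
\end{thm}

To recover Theorem~\ref{thmbibl:main}, take $R_{0}=100$, note that $1+\sqrt d\geq\sqrt{d+3}$, and set $r:=c^{2}/b$. For $r\leq4$ the bracket in \eqref{th:upper} is at most $1+\sqrt{\log7}<3$. For $r>4$ we have $3+r<r^{2}$, so the bracket is less than $(1+\sqrt2)\sqrt{\log_{2}r}$.

In the proofs we use the following notation. If $e_{i}$ are orthonormal eigenvectors of $A$ with eigenvalues $\lambda_{i}$, then $g_{i}$ is the function $g$ of section~\ref{sec:scalar} with $b=\lambda_{i}$. Thus a finite sum $x=\sum x_{i}e_{i}$ gives $w_{x}=\sum x_{i}g_{i}e_{i}$.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:proof-upper}

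\paragraph{\textmd{\textit{Statement (1)}}}

Let $w=w_{x}$ with $\|x\|=1$, so that $E(0)=G(0)=1/2$. By Lemma~\ref{lemma:energy},
\begin{equation}
c\int_{t}^{+\infty}\|w'(s)\|^{2}\,ds=E(t),\qquad c\int_{t}^{+\infty}E(s)\,ds=G(t).
\label{eqn:tails}
\end{equation}
Fubini's theorem now gives, with all integrals taken over $(0,+\infty)$,
\begin{gather*}
\int\|w'\|^{2}=\frac1{2c},\qquad\qquad
\int t\|w'\|^{2}=\frac1c\int E=\frac1{2c^{2}},\\
\int t^{2}\|w'\|^{2}=\frac2c\int tE=\frac2{c^{2}}\int G\leq\frac{2\kappa}{c^{2}}\int E=\frac{\kappa}{c^{3}}.
\end{gather*}
We split the length at $T:=\kappa/c$ and apply the Cauchy--Schwarz inequality to each part:
\begin{align*}
\int_{0}^{T}\|w'\|&\leq\left(\int_{0}^{T}\frac{dt}{1+ct}\right)^{1/2}\left(\int(1+ct)\|w'\|^{2}\right)^{1/2}\leq\frac{\sqrt{\log(1+\kappa)}}{c},\\
\int_{T}^{+\infty}\|w'\|&\leq\left(\int_{T}^{+\infty}\frac{dt}{t^{2}}\right)^{1/2}\left(\int t^{2}\|w'\|^{2}\right)^{1/2}\leq\frac1c.
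\end{align*}
By \eqref{th:length}, the sum of these two estimates is \eqref{th:upper}.

\paragraph{\textmd{\textit{Statement (2)}}}

Expand a unit vector $x$ in an orthonormal basis of eigenvectors. By Theorem~\ref{thm:scalar},
\[
\int_{0}^{+\infty}\|w_{x}'\|\leq\sum_{i=1}^{d}|x_{i}|K(\lambda_{i},c)\leq\left(\sum_{i=1}^{d}K(\lambda_{i},c)^{2}\right)^{1/2}<\frac{2\sqrt d}{c}.
\]
The last sum does not depend on $x$, so the strict inequality survives the supremum. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

When the eigenvalues are well separated and $c$ is large, a suitable trajectory first crosses the diagonal of a cube, and then returns to the origin along $n$ of its edges. The next lemma makes this quantitative.

\begin{lemma}[An inscribed polygon]\label{lemma:polygon}
Let $n\geq1$ and $q>5$. Let $\lambda_{1},\ldots,\lambda_{n}$ be eigenvalues of $A$ with $\lambda_{i+1}\geq q^{2}\lambda_{i}$ for $i<n$, and let $c^{2}\geq q^{2}\lambda_{n}$. Then
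\[
K(A,c)\geq\left(1-\frac5q\right)\frac{1+\sqrt n}{c}.
\]
\end{lemma}

\begin{proof}
Since $c^{2}>4\lambda_{i}$, there are $\alpha_{i}>\beta_{i}>0$ with sum $c$ and product $\lambda_{i}$, and
\begin{equation}
g_{i}(t)=\frac{h_{i}(t)}{\alpha_{i}-\beta_{i}},\qquad h_{i}(t):=e^{-\beta_{i}t}-e^{-\alpha_{i}t}.
\label{eqn:gi}
\end{equation}
Clearly $c/2\leq\alpha_{i}\leq c$, and hence $\lambda_{i}/c\leq\beta_{i}\leq2\lambda_{i}/c$.

Set $t_{i}:=c/(q\lambda_{i})$ and $t_{0}:=+\infty$, where all our functions vanish. Then $\beta_{i}t_{i}\leq2/q$, $\alpha_{i}t_{n}\geq q/2$ and $\beta_{i}t_{i-1}\geq q$. From $1-s\leq e^{-s}\leq1/s$ we get
\[
h_{i}(t)\geq1-\frac4q\quad\text{for }t_{n}\leq t\leq t_{i},\qquad\qquad h_{i}(t_{i-1})\leq\frac1q.
\]
Since $\alpha_{i}-\beta_{i}\leq c$, both $g_{i}(t_{n})$ and $g_{i}(t_{i})-g_{i}(t_{i-1})$ are at least $\eta:=(1-5/q)/c$.

Take $w=w_{x}$ with $x=(e_{1}+\cdots+e_{n})/\sqrt n$. The length of $w$ is at least that of the polygon with vertices at the times $0<t_{n}<\cdots<t_{1}<t_{0}$, namely
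\[
\|w(t_{n})\|+\sum_{i=1}^{n}\|w(t_{i})-w(t_{i-1})\|\geq\eta+n\cdot\frac{\eta}{\sqrt n}.
\]
Here we kept only the $i$-th component of the $i$-th term. We conclude by \eqref{th:length}.
\end{proof}

\paragraph{\textmd{\textit{Statement (1)}}}
Take an eigenvector as $x$ in \eqref{th:length}, and apply Theorem~\ref{thm:scalar}. If $A=\lambda I$, the same formula gives $K(A,c)=K(\lambda,c)$, which tends to $4/(\pi c)$ as $\lambda\to+\infty$.

\paragraph{\textmd{\textit{Statement (2)}}}
Apply the lemma with $q=5/\delta$ and $A=\operatorname{diag}(q^{2},q^{4},\ldots,q^{2d})$.

\paragraph{\textmd{\textit{Statement (3)}}}
For every $n$ there are $n$ eigenvalues with consecutive ratios at least $100$. The lemma with $q=10$ gives $cK(A,c)\geq\sqrt n/2$ for large $c$.

\paragraph{\textmd{\textit{Statement (4)}}}
Since $c^{2}\geq100\lambda_{1}$, there is a largest $n$ with $c^{2}\geq100\lambda_{n}$. The lemma with $q=10$ gives $cK(A,c)\geq\sqrt n/2$. On the other hand
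\[
c^{2}<100\lambda_{n+1}\leq100\lambda_{1}R^{n}\leq cR^{n},
\]
and therefore $n>\log c/\log R$. \qed

\section{Further results and open problems}\label{sec:open}

Open problem~5 of~\cite{GGGH} asks for estimates from above when the damping is an operator $B$. The obstacle pointed out there is that $B$ need not preserve the spectral blocks of $A$. Our proof does not use these blocks.

\begin{prop}[General damping]
Let $A$ be self-adjoint and satisfy \eqref{hp:A}. Let $B$ be a bounded symmetric operator from $D(A^{1/2})$ to its dual such that, for some positive $c$ and $C$,
\[
c\|v\|^{2}\leq\langle Bv,v\rangle\leq C\|A^{1/2}v\|^{2}\qquad\forall v\in D(A^{1/2}).
\]
Then the optimal velocity bound for $u''+Bu'+Au=f$ is at most
\[
\frac1c\left(1+\sqrt{\log(3+cC)}\right).
\]
\end{prop}

\begin{proof}
By the Lax--Milgram and Lumer--Phillips theorems, the free equation generates a contraction semigroup on $\X$. Data in the domain of the generator give solutions of class $C^{1}$ in $D(A^{1/2})$ and $C^{2}$ in $H$. Keep $E$ unchanged, and set
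\[
G:=E+\frac c2\langle w,w'\rangle+\frac c4\langle Bw,w\rangle,\qquad\kappa:=2+cC.
\]
Since $\frac c2|\langle w,w'\rangle|\leq\frac14\|w'\|^{2}+\frac c4\langle Bw,w\rangle$, we again have $E/2\leq G\leq\kappa E$. Moreover
\[
E'=-\langle Bw',w'\rangle\leq-c\|w'\|^{2},\qquad
G'=-\langle Bw',w'\rangle+\frac c2\|w'\|^{2}-\frac c2\|A^{1/2}w\|^{2}\leq-cE.
\]
Hence the semigroup decays exponentially, and \eqref{eqn:tails} holds with $\leq$ in place of $=$. The length formula still holds, because $Q'=0$ by the symmetry of $B$. The proof of statement~(1) in section~\ref{sec:proof-upper} now applies with inequalities in place of equalities.
\end{proof}

The next result answers the asymptotic form of Open problem~4 of~\cite{GGGH}.

\begin{prop}[Sharp constant in finite dimension]
As $A$ ranges over positive symmetric $d\times d$ matrices,
\[
\sup_{A}\,\liminf_{c\to+\infty}cK(A,c)=1+\sqrt d.
\]
\end{prop}

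\begin{proof}
One inequality is statement~(2) of Theorem~\ref{thm:lower}. For the other, let $\lambda_{d}$ be the largest eigenvalue, let $c^{2}>4\lambda_{d}$, and set $D:=\sqrt{c^{2}-4\lambda_{d}}$. Then $D\leq\alpha_{i}-\beta_{i}\leq\alpha_{i}\leq c$, and \eqref{eqn:gi} gives, for every unit vector $x$,
\[
\|w_{x}'(t)\|\leq\frac cDe^{-Dt}+\frac1D\sum_{i=1}^{d}|x_{i}|\beta_{i}e^{-\beta_{i}t}.
\]
Integrating, we obtain $K(A,c)\leq c/D^{2}+\sqrt d/D$, and $D/c\to1$ as $c\to+\infty$.
\end{proof}

We have not settled the non-asymptotic form of that problem, which now reads as follows.

\begin{open}
Does $cK(A,c)\leq1+\sqrt d$ hold for every $c>0$ and every positive symmetric $d\times d$ matrix $A$?
\end{open}

\end{document}
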